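\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof of the Complete Asymptotic Expansion for the Normalizing Constant of the High-Dimensional Matrix Bingham Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_{d,p}$ be the Stiefel manifold of real $d\times p$ matrices with orthonormal columns. Using detailed estimates for zonal polynomials, Bagyan and Richards obtained a series bound and a closed-form bound for the remainder in the expansion of the normalizing constant of the matrix Bingham distribution on $V_{d,p}$. A short proof of their theorem is given, based on the Cauchy--Schwarz and Jensen inequalities and the moments of a standard normal variable. The proof also sharpens the theorem, removing a factor of order $p^{k/2}$ from the $k$th term of the series bound. For the matrix Langevin distribution, the same method gives the exact order of the remainder as $d\to\infty$, and shows that the previously stated order must be corrected.
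\end{abstract}

\section{Introduction}
\label{sec_intro}

Fix integers $d\ge p\ge 1$, and write $V_{d,p}=\{x\in\R^{d\times p}: x'x=I_p\}$ for the \emph{Stiefel manifold}. Throughout, $U=(u_{ji})$ is a uniformly distributed random element of $V_{d,p}$. This means that $HUK$ has the same distribution as $U$ for all orthogonal $H\in\R^{d\times d}$ and $K\in\R^{p\times p}$.

Let $A\in\R^{p\times p}$ and $\Sigma\in\R^{d\times d}$ be symmetric, and let $B\in\R^{d\times p}$. Relative to the uniform distribution, the \emph{matrix Bingham} and \emph{matrix Langevin} distributions have densities proportional to $\exp(\tr Ax'\Sigma x)$ and $\exp(\tr B'x)$, respectively. Their normalizing constants are therefore
\begin{equation}
\label{eq_constants}
\Phi_{d,p}(A,\Sigma)=\E\exp(\tr AU'\Sigma U),\qquad \Psi_{d,p}(B)=\E\exp(\tr B'U).
\end{equation}

Likelihood inference for directional data requires these constants (see Chikuse \cite{Chikuse}), and several ways of approximating them are known. Kume, Preston and Wood \cite{KPW} developed saddlepoint approximations. On the sphere, Koyama et al.\ \cite{Koyama} bounded the truncation error of the power series by means of the sum of the absolute values of the eigenvalues of $\Sigma$.

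Bounds that decay with the dimension, under a growth condition on the Frobenius norm of $\Sigma$, are due to Bagyan and Richards. They treated $p=1$ in \cite{BR1}, using an explicit formula for one-part zonal polynomials and power sum inequalities of Reznick. Their main theorem for general $p$ is \cite[Theorem~2.1]{BR2}. Its proof reduces each zonal polynomial to the one-part case through the positivity of its monomial coefficients, an integral formula of James, and the inequalities of Hadamard and H\"older. It then invokes two estimates from \cite{BR1}, Gauss' multiplication formula, Stirling's inequality, and a telescoping argument. We know of no other proof.

In this article we prove that theorem without estimating any zonal polynomial. The $k$th term of the expansion is the $k$th moment of $\tr AU'\Sigma U$ divided by $k!$. Our main observation is that, after diagonalization and scaling, the square of this quadratic form is at most a \emph{convex combination of the squared entries of $U$}. Hence its moments are dominated by those of a single entry, which in turn are dominated by Gaussian moments.

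Two ingredients have precedents in the work of Bagyan and Richards: the equidistribution of the columns of $U$ is used in \cite[Proposition~5.4]{BR2}, and tails of series are summed by the Cauchy--Schwarz inequality in both \cite{BR1} and \cite{BR2}. The comparison of spherical with Gaussian moments is classical; see Tropp \cite{Tropp} for a version on the Stiefel manifold. No result of these papers is assumed in our proofs.

Section~\ref{sec_bingham} states the theorem and a sharper form of it. Section~\ref{sec_langevin} treats the matrix Langevin distribution, and Section~\ref{sec_implications} compares the bounds numerically. The proofs are collected in Section~\ref{sec_proofs}.

\section{Remainder bounds for the normalizing constant of the high-dimensional matrix Bingham distribution}
\label{sec_bingham}

For a partition $\kappa$ of weight $|\kappa|$, let $C_\kappa$ be the corresponding zonal polynomial, which is homogeneous of degree $|\kappa|$. The classical expansion of the normalizing constant (De Waal \cite{DeWaal}, Chikuse \cite[p.~108]{Chikuse}), valid for all $A$ and $\Sigma$, is
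\begin{equation}
\label{eq_zonal_series}
\Phi_{d,p}(A,\Sigma)=\sum_{k=0}^\infty\frac1{k!}\sum_{|\kappa|=k}\frac{C_\kappa(A)C_\kappa(\Sigma)}{C_\kappa(I_d)},
\end{equation}
where $\kappa$ has at most $p$ parts. The remainder $\Phi_{d,p;m}(A,\Sigma)$ is the sum of the terms with $k\ge m$.

Replace $\Sigma$ by $z\Sigma$, $z\in\R$, in \eqref{eq_constants} and \eqref{eq_zonal_series}. Since $\tr AU'\Sigma U$ is bounded, the exponential series may be integrated term by term, and a comparison of the coefficients of $z^k$ gives
\begin{equation}
\label{eq_remainder}
\Phi_{d,p;m}(A,\Sigma)=\sum_{k=m}^\infty\frac{\E\bigl[(\tr AU'\Sigma U)^k\bigr]}{k!}.
\end{equation}
Thus $\Phi_{d,p;m}$ is the ordinary Taylor remainder. We need \eqref{eq_zonal_series} only to match the definition in \cite{BR2}.

We write $\|M\|=(\tr M'M)^{1/2}$ for the Frobenius norm, and $A_+=\diag(|a_1|,\dots,|a_p|)$, where $a_1,\dots,a_p$ are the eigenvalues of $A$. Also put
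\[
\alpha_p=(2\pi)^{-(p-1)/(4p)}p^{1/(4p)},\qquad \gamma_1=\frac{\sqrt3+1}{2},\qquad c_m=(1+m^{-1})^{-m}\e .
\]

\begin{Theorem}[{Bagyan and Richards \cite[Theorem~2.1]{BR2}}]
\label{thm_BR}
Assume that $\|\Sigma\|\le\gamma_0d^{r/2}$ with $\gamma_0>0$ and $0\le r<1$, and put $t=\gamma_0\gamma_1p^{1/2}(\tr A_+)d^{-(1-r)/2}$. For every $m\ge2$,
\begin{align}
|\Phi_{d,p;m}(A,\Sigma)|&\le\alpha_p\sum_{k=m}^\infty\frac{t^k}{(k!)^{1/2}}\label{eq_BR_series}\\
&\le\alpha_p(4\e/\pi)^{1/4}(\e/m)^{(m/2)-(1/4)}\,t^m\exp(c_mt^2/2).\label{eq_BR_closed}
\end{align}
Consequently, $\Phi_{d,p;m}(A,\Sigma)=O(d^{-(1-r)m/2})$ as $d\to\infty$ with $p$, $A$, $m$, $\gamma_0$ and $r$ fixed.
\end{Theorem}

Our argument leads directly to the following stronger statement, from which Theorem~\ref{thm_BR} follows by enlarging the constants.

\begin{Theorem}
\label{thm_sharper}
Let $A\in\R^{p\times p}$ and $\Sigma\in\R^{d\times d}$ be symmetric, and put $s=(\tr A_+)\|\Sigma\|\,d^{-1/2}$. For every $m\ge2$,
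\begin{equation}
\label{eq_sharper}
|\Phi_{d,p;m}(A,\Sigma)|\le\sum_{k=m}^\infty\frac{s^k}{(k!)^{1/2}}\le\Bigl(\frac{2}{m!}\Bigr)^{1/2}s^m\exp(s^2/2).
\end{equation}
\end{Theorem}

\begin{Remark}
(i) Let $d$ and $p$ both grow, with $\|\Sigma\|\le\gamma_0d^{r/2}$. By \eqref{eq_sharper}, the remainder stays bounded if $(\tr A_+)^2=O(d^{1-r})$. The condition in \cite[Remark~2.2(v)]{BR2} is $p(\tr A_+)^2=O(d^{1-r})$.

(ii) If $A$ is positive semidefinite and $\Sigma$ is a positive multiple of $I_d$, then $\tr AU'\Sigma U$ is identically equal to $s$, so $\Phi_{d,p;m}(A,\Sigma)\ge s^m/m!$. Hence, for $s\le1$ and all $d$ and $p$, the bound \eqref{eq_sharper} is attained up to a factor depending only on $m$.
\end{Remark}

\section{Remainder bounds for the normalizing constant of the high-dimensional matrix Langevin distribution}
\label{sec_langevin}

The corresponding expansion for the matrix Langevin distribution \cite[p.~31]{Chikuse} is
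\[
\Psi_{d,p}(B)=\sum_{k=0}^\infty\frac1{k!}\sum_{|\kappa|=k}\frac{C_\kappa(\frac14B'B)}{(d/2)_\kappa},
\]
where $(d/2)_\kappa$ is the partitional shifted factorial. Let $\Psi_{d,p;m}(B)$ be the sum of the terms with $k\ge m$. The $k$th term has degree $2k$ in $B$, so the argument for \eqref{eq_remainder} gives
\begin{equation}
\label{eq_remainder_L}
\Psi_{d,p;m}(B)=\sum_{k=m}^\infty\frac{\E\bigl[(\tr B'U)^{2k}\bigr]}{(2k)!}.
\end{equation}

\begin{Theorem}
\label{thm_Langevin}
Let $B\in\R^{d\times p}$ and put $\tau=\|B\|^2/d$. For every $m\ge1$,
\begin{equation}
\label{eq_Langevin}
\frac{\tau^m}{(2m)!}\le\Psi_{d,p;m}(B)\le\sum_{k=m}^\infty\frac{(p\tau/2)^k}{k!}\le\frac{(p\tau/2)^m}{m!}\exp(p\tau/2).
\end{equation}
If $p$ is fixed and $\|B\|\le2\gamma_0^{1/2}d^{r/4}$ with $\gamma_0>0$ and $0\le r<2$, then $\Psi_{d,p;m}(B)=O(d^{-(2-r)m/2})$ as $d\to\infty$. This order is exact when $\|B\|=2\gamma_0^{1/2}d^{r/4}$.
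\end{Theorem}

\begin{Remark}
Under the same condition on $\|B\|$, with $0\le r<3$, the faster rate $O(d^{-(3-r)m/2})$ is asserted in \cite[Theorem~3.1]{BR2}. That assertion is false. For $\gamma_0=1$, $r=0$, $m=2$ and $\|B\|=2$, it gives $\Psi_{d,p;2}(B)=O(d^{-3})$, whereas \eqref{eq_Langevin} gives $\Psi_{d,p;2}(B)\ge\frac23d^{-2}$. The discrepancy arises where \cite[Proposition~5.4]{BR2} is applied to $\frac14B'B$ with $C_\kappa(I_p)$ in place of $C_\kappa(I_d)$. It does not affect Theorem~\ref{thm_BR}.
\end{Remark}

\section{Implications for applications}
\label{sec_implications}

The pairs $(d,p)=(365,3)$ and $(40,20)$ both occur in the survey of applications in \cite[Section~4]{BR2}. For $m=4$, $\tr A_+=3$, $\|\Sigma\|=\gamma_0=1$ and $r=0$, the closed-form bounds take the following values, to two significant figures.
\begin{center}
\begin{tabular}{ccc}
$(d,p)$ & Theorem~\ref{thm_BR} & Theorem~\ref{thm_sharper}\\ \hline
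$(365,3)$ & $1.2\times10^{-2}$ & $1.8\times10^{-4}$\\
$(40,20)$ & $3.5\times10^{3}$ & $1.6\times10^{-2}$
\end{tabular}
\end{center}
The gain grows quickly with $p$, because here $t^2=\gamma_1^2ps^2$ and these quantities enter the bounds exponentially.

\section{Proofs}
\label{sec_proofs}

\subsection{Moments of the uniform distribution on the Stiefel manifold}

Each column of $U$ is uniformly distributed on the unit sphere in $\R^d$, so all entries of $U$ have the same distribution as $u_{11}$.

\begin{Proposition}
\label{prop_entry}
For $k\ge2$,
\[
\E|\tr AU'\Sigma U|^k\le(\tr A_+)^k\,\|\Sigma\|^k\;\E|u_{11}|^k .
\]
\end{Proposition}

\begin{proof}
By the invariance of $U$, we may take $A=\diag(a_1,\dots,a_p)$ and $\Sigma=\diag(\sigma_1,\dots,\sigma_d)$. The claim is trivial if either matrix is zero, so by homogeneity we may assume that $\sum_i|a_i|=\sum_j\sigma_j^2=1$. The columns of $U$ are unit vectors, so $\sum_{i,j}|a_i|u_{ji}^2=1$. By the Cauchy--Schwarz inequality,
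\[
(\tr AU'\Sigma U)^2=\Bigl(\sum_{i,j}a_i\sigma_ju_{ji}^2\Bigr)^2
\le\Bigl(\sum_{i,j}|a_i|u_{ji}^2\Bigr)\Bigl(\sum_{i,j}|a_i|\sigma_j^2u_{ji}^2\Bigr)
=\sum_{i,j}|a_i|\sigma_j^2\,u_{ji}^2 .
\]
The weights $|a_i|\sigma_j^2$ sum to $1$, and $y\mapsto y^{k/2}$ is increasing and convex on $[0,\infty)$. Hence
\begin{equation}
\label{eq_pointwise}
|\tr AU'\Sigma U|^k\le\sum_{i,j}|a_i|\sigma_j^2\,|u_{ji}|^k .
\end{equation}
The right-hand side has expectation $\E|u_{11}|^k$.
\end{proof}

\begin{Lemma}
\label{lem_gauss}
Let $\mu_k=\E|Z|^k$, where $Z$ is standard normal. For integers $k\ge2$,
\[
\E|u_{11}|^k\le\mu_k\,d^{-k/2}\le(k!)^{1/2}d^{-k/2}.
\]
\end{Lemma}

\begin{proof}
A standard normal vector in $\R^d$ is the product of its length $\rho$ and an independent uniform unit vector. Taking first coordinates gives $\mu_k=\E(\rho^k)\,\E|u_{11}|^k$, and Jensen's inequality gives $\E(\rho^k)\ge[\E(\rho^2)]^{k/2}=d^{k/2}$. This proves the first inequality. Next, $\mu_0=1$, $\mu_1\le1$, and $\mu_k=(k-1)\mu_{k-2}$ by integration by parts. Since $(k-1)^2\le k(k-1)$, induction yields $\mu_k^2\le k!$.
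\end{proof}

\subsection{An inequality for the tail of a series}

\begin{Lemma}
\label{lem_tail}
For $y\ge0$ and $m\ge2$,
\[
\sum_{k=m}^\infty\frac{y^k}{(k!)^{1/2}}\le\Bigl(\frac2{m!}\Bigr)^{1/2}y^m\exp(y^2/2).
\]
\end{Lemma}

\begin{proof}
Write $k=m+j$. Since $\binom{m+j}{j}\ge\binom{2+j}{j}$, we have $k!\ge\frac12\,m!\,j!\,(j+1)(j+2)$. By the Cauchy--Schwarz inequality, the series is therefore at most
\[
\Bigl(\frac2{m!}\Bigr)^{1/2}y^m\Biggl(\sum_{j=0}^\infty\frac{y^{2j}}{j!}\Biggr)^{1/2}\Biggl(\sum_{j=0}^\infty\frac1{(j+1)(j+2)}\Biggr)^{1/2}.
\]
The two sums equal $\exp(y^2)$ and $1$.
\end{proof}

\subsection{The proofs for Section~\ref{sec_bingham}}

\begin{proof}[Proof of Theorem~\ref{thm_sharper}]
By Proposition~\ref{prop_entry} and Lemma~\ref{lem_gauss}, the $k$th term of \eqref{eq_remainder} has absolute value at most $s^k/(k!)^{1/2}$. Sum over $k\ge m$ and apply Lemma~\ref{lem_tail}.
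\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_BR}]
It remains only to compare constants. The hypothesis gives $t\ge\gamma_1s$, and
\[
\gamma_1^2=1+\tfrac12\sqrt3>\sqrt3>(2\pi)^{1/4}\ge1/\alpha_p .
\]
Hence $s^k\le\alpha_pt^k$ for $k\ge2$, and \eqref{eq_BR_series} follows from \eqref{eq_sharper}.

The terms of degrees $m-1$ and $m$ in the series for $\e^m$ are equal, so $\e^m\ge2m^m/m!$. Therefore
\[
(2/m!)^{1/2}\le(\e/m)^{m/2}\le(4m/\pi)^{1/4}(\e/m)^{m/2}=(4\e/\pi)^{1/4}(\e/m)^{(m/2)-(1/4)} .
\]
Since $c_m\ge1$, Lemma~\ref{lem_tail} with $y=t$ now gives \eqref{eq_BR_closed}. Finally, $t$ is a constant multiple of $d^{-(1-r)/2}$ and tends to $0$, so the right-hand side of \eqref{eq_BR_closed} is $O(d^{-(1-r)m/2})$.
\end{proof}

\subsection{The proof for Section~\ref{sec_langevin}}

\begin{proof}[Proof of Theorem~\ref{thm_Langevin}]
Let $b_1,\dots,b_p$ be the singular values of $B$. By invariance, $\tr B'U$ has the same distribution as $L=\sum_ib_iu_{ii}$. Changing the sign of one column of $U$ shows that $\E(u_{ii}u_{jj})=0$ for $i\ne j$. Also $\E(u_{ii}^2)=1/d$, so $\E(L^2)=\tau$, and Jensen's inequality gives $\E(L^{2m})\ge\tau^m$. All terms of \eqref{eq_remainder_L} are nonnegative, so the lower bound follows.

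For the upper bounds, the Cauchy--Schwarz inequality gives $L^2\le p\|B\|^2\cdot p^{-1}\sum_iu_{ii}^2$. By convexity and Lemma~\ref{lem_gauss}, for $k\ge1$,
\[
\E(L^{2k})\le(p\|B\|^2)^k\,\E(u_{11}^{2k})\le(p\tau)^k\mu_{2k}=(p\tau)^k\frac{(2k)!}{2^kk!}.
\]
Inserting this into \eqref{eq_remainder_L} and using $k!\ge m!\,(k-m)!$ completes the proof of \eqref{eq_Langevin}. The assertions about orders follow because the condition on $\|B\|$ is equivalent to $\tau\le4\gamma_0d^{-(2-r)/2}$.
\end{proof}

\section{Concluding remarks}

The proof is short because the terms of each degree in \eqref{eq_zonal_series} are estimated together, as one moment, and because the right-hand side of \eqref{eq_pointwise} involves the entries of $U$ one at a time. No mixed moment has to be computed. Indeed, once $A$ is diagonal, the orthogonality of the columns plays no role. For diagonal $A$, the bound \eqref{eq_sharper} therefore holds for the series \eqref{eq_remainder} whenever each column of $U$ is uniform on the sphere, whatever the dependence between the columns.

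\begin{thebibliography}{9}

\bibitem{BR1}
Bagyan A., Richards D., Complete asymptotic expansions and the high-dimensional Bingham distributions, \emph{TEST} \textbf{33} (2024), arXiv:2303.10290.

\bibitem{BR2}
Bagyan A., Richards D., Complete asymptotic expansions for the normalizing constants of high-dimensional matrix Bingham and matrix Langevin distributions, \emph{SIGMA} \textbf{20} (2024), 094, 22~pages, arXiv:2402.08663.

\bibitem{Chikuse}
Chikuse Y., Statistics on special manifolds, \emph{Lecture Notes in Statistics}, Vol.~174, Springer, New York, 2003.

\bibitem{DeWaal}
De Waal D.J., On the normalizing constant for the Bingham--von Mises--Fisher matrix distribution, \emph{South African Statist.~J.} \textbf{13} (1979), 103--112.

\bibitem{Koyama}
Koyama T., Nakayama H., Nishiyama K., Takayama N., Holonomic gradient descent for the Fisher--Bingham distribution on the $d$-dimensional sphere, \emph{Comput. Statist.} \textbf{29} (2014), 661--683, arXiv:1201.3239.

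\bibitem{KPW}
Kume A., Preston S.P., Wood A.T.A., Saddlepoint approximations for the normalizing constant of Fisher--Bingham distributions on products of spheres and Stiefel manifolds, \emph{Biometrika} \textbf{100} (2013), 971--984.

\bibitem{Tropp}
Tropp J.A., A comparison principle for functions of a uniformly random subspace, \emph{Probab. Theory Related Fields} \textbf{153} (2012), 759--769, arXiv:1102.0534.

\end{thebibliography}

\end{document}
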